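\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,leftmargin=*}

\title{Rigidity of pinched submanifolds\\ via parallel transport of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact submanifolds of dimension $n\geq4$ that satisfy
$S\leq4c+n^2H^2/(n-2)$ in a manifold whose curvature operator is at least
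$c\geq0$. Vlachos recently stated a classification of these submanifolds.
That classification is false as stated: a round tube about a circle in
Euclidean space satisfies the inequality strictly and belongs to none of
the listed classes. We give a short proof of a corrected theorem, in which
the spherical alternative is replaced by local irreducibility together with
the existence of a metric of positive isotropic curvature. All other
alternatives, including the description of the equality case, are kept in
full. For $n\geq5$, the equality case is reduced to one trace computation
on a parallel subbundle of rank at most four.
\end{abstract}

\tableofcontents

\section{Introduction}

A bound on the second fundamental form in terms of the mean curvature
restricts the intrinsic curvature of a submanifold, and hence its topology.
When the bound is sharp, one also wants to know which submanifolds attain
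it. Questions of this kind go back to Simons \cite{Sim} and to Chern,
do Carmo and Kobayashi \cite{CdCK}.

Let $f\colon M^n\to\bar M^{n+m}$, $n\geq4$, be an isometric immersion with
second fundamental form $\alpha$ and mean curvature vector
$\mathcal H=\frac1n\tr\alpha$. Put $S=\|\alpha\|^2$ and
$H=\|\mathcal H\|$. We assume that the curvature operator of $\bar M$ is
bounded below by a constant $c\geq0$, and we consider the condition
\begin{equation}\label{pinch}
S\leq4c+\frac{n^2H^2}{n-2}.\tag{$*$}
\end{equation}
Howard and Wei \cite{HW} studied the strict inequality in space forms. Its
connection with the isotropic curvature of Micallef and Moore \cite{MM}
was found by Xu and Zhao \cite{XZ}; see also \cite{GX}. The nonstrict
inequality is the subject of the paper \cite{V1} of Vlachos. In \cite{V2}
he treats a variant involving the ambient sectional curvatures, and in
\cite{V3} he obtains rigidity by the Bochner technique when an intermediate
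Betti number is nonzero.

The main results of \cite{V1} are Theorems \ref{high} and \ref{four} below
with a different first alternative, namely that $M$ is diffeomorphic to a
spherical space form (to $\Sf^4$ if $n=4$). \emph{In that form they are
false, in every dimension $n\geq4$}, as Example \ref{tube} shows. The error
enters through Theorem 9 of \cite{V1}. It quotes a classification of
Brendle and Schoen under the hypothesis that $M$ has nonnegative isotropic
curvature, whereas \cite[Theorem 2]{BS2} requires this of $M\times\R^2$.
We therefore cannot prove the original statements. We prove them with the
first alternative corrected and nothing else changed. The corrected
alternative is not our invention: it occurs, for the variant just
mentioned, in one version of \cite{V2}.

We use the terminology of \cite{V1}. For a normal vector $\eta$ at $x$, set
\[
E_\eta(x)=\{X\in T_xM:\alpha(X,Y)=\<X,Y\>\eta\text{ for all }Y\in T_xM\}.
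\]
If $\dim E_\eta(x)\geq2$, then $\eta$ is a \emph{Dupin principal normal},
and this dimension is its multiplicity. The \emph{relative nullity} is
$\mathcal D_f=E_0$. Manifolds are connected, and $\pi\colon\tilde M\to M$
is the Riemannian universal covering. We call $M$ \emph{locally
irreducible} if $\tilde M$ is not a nontrivial Riemannian product.

\begin{theorem}\label{high}
Let $M^n$, $n\geq5$, be compact, and let $f\colon M^n\to\bar M^{n+m}$
satisfy \eqref{pinch} everywhere. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ is locally irreducible and carries a metric of positive isotropic
curvature.
\item $\tilde M$ is isometric to $\R\times N$, where $N$ has nonnegative
isotropic curvature and is diffeomorphic to $\Sf^{n-1}$.
\item We have $c=0$, \eqref{pinch} is an equality everywhere, and either
\begin{enumerate}[label=(\alph*)]
\item $f$ is totally geodesic and $\tilde M$ is isometric to
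$\R^{n_0}\times N_1\times\dots\times N_r$, $n_0,r\geq0$, where the $N_i$
are compact, simply connected and irreducible, of dimension at least two
and with nonnegative curvature operator; or
\item $f$ is not totally geodesic and $\tilde M$ is isometric to
$P^2\times N^{n-2}$, where $P$ is compact or the Euclidean plane, and $N$
is compact, simply connected and irreducible, with nonnegative curvature
operator. Wherever $\alpha\neq0$, the vector $\delta=n\mathcal H/(n-2)$ is
a Dupin principal normal of multiplicity $n-2$, with $E_\delta=\pi_*(TN)$
and $\mathcal D_f=\pi_*(TP)$.
\end{enumerate}
\end{enumerate}
In (iii), a compact irreducible factor is a symmetric space, or is
diffeomorphic to a sphere, or is K\"ahler and biholomorphic to a complex
projective space. If it is two-dimensional, it is a sphere of nonnegative
Gaussian curvature.
\end{theorem}

Further possibilities arise in dimension four. An immersion of a K\"ahler
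manifold is \emph{$(2,0)$-geodesic} if $\alpha(JX,JY)=\alpha(X,Y)$ for all
$X,Y$.

\begin{theorem}\label{four}
Let $M^4$ be compact and oriented, and let $f\colon M^4\to\bar M^{4+m}$
satisfy \eqref{pinch} everywhere. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ is locally irreducible and carries a metric of positive isotropic
curvature.
\item $\tilde M$ is isometric to $\R\times N$, where $N$ has nonnegative
Ricci curvature and is diffeomorphic to $\Sf^3$.
\item \eqref{pinch} is an equality everywhere, and one of the following
holds.
\begin{enumerate}[label=(\alph*)]
\item $M$ is K\"ahler and biholomorphic to $\CP^2$, and $f$ is
$(2,0)$-geodesic.
\item $\tilde M$ is a Riemannian product $N_1\times N_2$ of two-spheres of
nonnegative curvature, and $f$ has smooth Dupin principal normals
$\delta_1,\delta_2$ with $\pi_*(TN_i)\subset E_{\delta_i}$ and
$\<\delta_1,\delta_2\>=-c$.
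\item $c=0$ and $\tilde M$ is isometric to $\R^2\times N$, where $N$ is a
two-sphere of nonnegative curvature. Also
$\pi_*(T\R^2)\subset\mathcal D_f$, and $\delta=2\mathcal H$ is a Dupin
principal normal with $\pi_*(TN)\subset E_\delta$.
\item $c=0$, $f$ is totally geodesic, $M$ is flat and $1\leq b_1(M)\leq4$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the conclusions of \cite{V1} hold verbatim when $M$ is locally
reducible. They fail whenever $M$ is locally irreducible with infinite
fundamental group, because in each of the original alternatives $\tilde M$
is compact or reducible. For finite fundamental groups, a recent preprint
of Brendle and Tsiamis \cite{BT} restores the spherical alternative, apart
from one case that we leave open.

\begin{corollary}\label{finite}
Suppose that alternative (i) of Theorem \ref{high} or \ref{four} holds and
that $\pi_1(M)$ is finite. Then $\tilde M$ is diffeomorphic to $\Sf^n$. If
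$n=4$, so is $M$. If $n\geq5$, then $M$ is diffeomorphic to a spherical
space form, except possibly when $\pi_1(M)$ has order two and $M$ contains
a one-sided incompressible $\RP^{n-1}$.
\end{corollary}

The proofs of Theorems \ref{high} and \ref{four} do not use \cite{BT}, nor
any result of \cite{V1,V2,V3}. The strong maximum principle of \cite{BS2}
gives a dichotomy: either the Ricci flow makes the isotropic curvature
positive at once, or the induced metric has a four-frame whose isotropic
curvature stays zero under all parallel transports. In the second case we
intersect the spans of all such frames. The result is a parallel subbundle
$W$ of rank at most four, and $\alpha$ is umbilical on $W^\perp$. For
$n\geq5$, the vanishing of the mixed curvatures of $W$ and $W^\perp$ then
determines $\alpha$.

This one step treats products, K\"ahler manifolds and symmetric spaces
together. It replaces the use in \cite{V1} of the theorems of
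Micallef--Moore \cite{MM} and Micallef--Wang \cite{MW}, the Bochner
technique, the inequalities for immersed products, and a separate result on
symmetric spaces (Proposition 7 there, which says that the same
intersection is zero for those spaces). It also avoids the classification
of irreducible manifolds with nonnegative isotropic curvature
\cite{Ses,BrE}, which would be the obvious way to repair the argument of
\cite{V1}. The classification of nonnegative curvature operators is quoted
only to name the factors, after the rigidity has been proved.

Section 2 lists the quoted results and proves the pointwise identity and
the dichotomy. Sections 3 and 4 prove Theorems \ref{four} and \ref{high},
independently of each other. Section 5 proves Corollary \ref{finite}, and
Section 6 gives the counterexample.

\section{Preliminaries and auxiliary results}

\subsection{Isotropic curvature and the Ricci flow}

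Let $\mathcal R$ be the curvature operator of $M$, and write
$R_{ijkl}=\<\mathcal R(e_i\wedge e_j),e_k\wedge e_l\>$, so that $R_{ijij}$
is a sectional curvature. A \emph{frame} is an ordered orthonormal
quadruple $F=(e_1,e_2,e_3,e_4)$ in a tangent space. Its isotropic curvature
is
\begin{equation}\label{I}
\begin{aligned}
I(F)&=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\\
&=\<\mathcal R\varphi,\varphi\>+\<\mathcal R\psi,\psi\>,
\end{aligned}
\end{equation}
where $\varphi=e_1\wedge e_3-e_2\wedge e_4$ and
$\psi=e_1\wedge e_4+e_2\wedge e_3$. The second equality is the Bianchi
identity. The isotropic curvature of $M$ is nonnegative, or positive, if
$I(F)$ is so for all frames. We quote three standard theorems.

\begin{theorem}[\cite{BS1,Ng}, {\cite[Proposition 8]{BS2}}]\label{smp}
Let $g(t)$, $0\leq t<T$, be a Ricci flow on a compact manifold of dimension
at least four, and let $g(0)$ have nonnegative isotropic curvature. Then
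every $g(t)$ has nonnegative isotropic curvature. For $t>0$, the set of
frames of $g(t)$ with zero isotropic curvature is invariant under the
parallel transport of $g(t)$.
\end{theorem}

\begin{theorem}[\cite{Ham}, {\cite[Theorem 2]{Br}}]\label{pic1}
If $N$ is compact, $\dim N\geq3$, and $N\times\R$ has positive isotropic
curvature, then $N$ is diffeomorphic to a spherical space form.
\end{theorem}

When $\dim N=3$, the hypothesis says that $N$ has positive Ricci curvature,
and this is Hamilton's theorem.

\begin{theorem}[\cite{CG}, {\cite[Theorem 2 and the remarks after it]{BS2}}]
\label{split}
If $M$ is compact with nonnegative Ricci curvature, then every nonflat
de Rham factor of $\tilde M$ is compact. If moreover $\mathcal R\geq0$,
then each such factor is a symmetric space, or is diffeomorphic to a
sphere, or is K\"ahler and biholomorphic to a complex projective space.
\end{theorem}

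Here \cite[Theorem 2]{BS2} does apply: by \eqref{I}, the product of $\R^2$
with a manifold of nonnegative curvature operator has nonnegative isotropic
curvature.

\subsection{The pinching condition as a sum of squares}

Write $\alpha_{ij}=\alpha(e_i,e_j)$. The Gauss equation is
\begin{equation}\label{gauss}
R_{ijkl}=\bar R_{ijkl}+\<\alpha_{ik},\alpha_{jl}\>
-\<\alpha_{il},\alpha_{jk}\>,
\end{equation}
where the ambient term defines an operator $\bar{\mathcal R}\geq c$ on
$\Lambda^2TM$. Set
\[
\delta=\frac{n\mathcal H}{n-2},\qquad
\beta=\alpha-\<\cdot,\cdot\>\delta.
\]
Then $\tr\alpha=(n-2)\delta$, and hence
\begin{equation}\label{beta}
\tr\beta=-2\delta,\qquad
S-\frac{n^2H^2}{n-2}=S-(n-2)\|\delta\|^2=\|\beta\|^2-2\|\delta\|^2.
\end{equation}

For a frame $F$, let $V_F$ be its span. Let $J_F$ be the skew-symmetric
endomorphism with $J_Fe_1=e_2$, $J_Fe_3=e_4$ and $J_F=0$ on $V_F^\perp$,
which acts on $V_F$ as an orthogonal complex structure. A symmetric
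bilinear map $b$ on $T_xM$ is \emph{$J_F$-invariant} if
$b(J_FX,J_FY)=b(X,Y)$ for all $X,Y\in T_xM$. Equivalently,
\begin{equation}\label{inv}
\begin{gathered}
b(V_F^\perp,\cdot)=0,\qquad b_{11}=b_{22},\qquad b_{33}=b_{44},\\
b_{12}=b_{34}=0,\qquad b_{13}=b_{24},\qquad b_{14}=-b_{23}.
\end{gathered}
\end{equation}
The inequality in the next lemma goes back to \cite{XZ,GX}, and its
equality case is in \cite{V1,V2}. We obtain both from one identity.

\begin{lemma}\label{point}
If \eqref{pinch} holds at $x$, then $I(F)\geq0$ for every frame $F$ at $x$.
If $I(F)=0$, then \eqref{pinch} is an equality at $x$ and $\beta$ is
$J_F$-invariant.
\end{lemma}

\begin{proof}
Put $p=\beta_{11}+\beta_{22}$, $q=\beta_{33}+\beta_{44}$,
$u=\beta_{13}+\beta_{24}$ and $v=\beta_{14}-\beta_{23}$. Let $\bar I(F)$ be
the expression \eqref{I} formed with $\bar{\mathcal R}$. Since
$\|\varphi\|^2=\|\psi\|^2=2$, we have $\bar I(F)\geq4c$. By \eqref{gauss},
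\[
I(F)=\bar I(F)+\<p+2\delta,q+2\delta\>-\|u\|^2-\|v\|^2.
\]
Let $\beta^F$ be the orthogonal projection of $\beta$ onto the space of
maps satisfying \eqref{inv}. Its components $\beta^F_{11}$, $\beta^F_{33}$,
$\beta^F_{13}$, $\beta^F_{14}$ are $p/2$, $q/2$, $u/2$, $v/2$, so
\[
\|\beta^F\|^2=\tfrac12\|p\|^2+\tfrac12\|q\|^2+\|u\|^2+\|v\|^2.
\]
Adding the two equations gives
\[
I(F)+\|\beta^F\|^2=\bar I(F)+\tfrac12\|p+q+2\delta\|^2+2\|\delta\|^2.
\]
Using $\|\beta\|^2=\|\beta^F\|^2+\|\beta-\beta^F\|^2$ and \eqref{beta}, we
arrive at
\[
I(F)=\bigl(\bar I(F)-4c\bigr)+\Bigl(4c+\frac{n^2H^2}{n-2}-S\Bigr)
+\|\beta-\beta^F\|^2+\tfrac12\|p+q+2\delta\|^2.
\]
All four terms are nonnegative, and the lemma follows.
\end{proof}

\subsection{Persistent frames}

Call a frame \emph{persistent} if all its parallel translates along
piecewise smooth paths, the frame itself included, have zero isotropic
curvature. Parallel translates of persistent frames are persistent, so if
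there is one, there is one at every point. Since paths lift, $M$ has a
persistent frame if and only if $\tilde M$ does. In a Riemannian product
$M_1\times M_2$,
\begin{equation}\label{prod}
\text{every frame with $e_1,e_2\in TM_1$ and $e_3,e_4\in TM_2$ is
persistent,}
\end{equation}
because all five terms of \eqref{I} vanish and parallel transport preserves
the splitting.

The limit argument below is that of Seshadri \cite[Remark (iv)]{Ses},
applied along paths instead of at a single point.

\begin{proposition}\label{dich}
Let $(M^n,g)$, $n\geq4$, be compact, with nonnegative isotropic curvature
and no persistent frame. Then the Ricci flow $g(t)$ starting at $g$ has
positive isotropic curvature for all small $t>0$. Moreover, either $M$ is
locally irreducible, or $\tilde M=\R\times N$, where $N$ has nonnegative
Ricci curvature and is diffeomorphic to $\Sf^{n-1}$.
\end{proposition}

\begin{proof}
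Suppose that $g(t_j)$ does not have positive isotropic curvature, for a
sequence $t_j\searrow0$. Fix $x\in M$. By Theorem \ref{smp}, there is a
frame $F_j$ at $x$ that is persistent for $g(t_j)$. A subsequence converges
to a frame $F$ of $g$. Since $g(t_j)\to g$ smoothly, along any fixed path
the $g(t_j)$-translate of $F_j$ converges to the $g$-translate of $F$,
which therefore has zero isotropic curvature. So $F$ is persistent, a
contradiction.

Now let $\tilde M$ be reducible. By \eqref{prod}, it is not a product of
two manifolds of dimension at least two. As $n\geq4$, its de Rham
decomposition must be $\R\times N$ with $N$ irreducible. Taking $e_4$
tangent to $\R$ in \eqref{I} gives $R_{1313}+R_{2323}\geq0$ for all
orthonormal $e_1,e_2,e_3\in TN$. Summing over all pairs $e_1,e_2$ from an
orthonormal basis of $e_3^\perp\subset TN$ shows that $N$ has nonnegative
Ricci curvature. By Theorem \ref{split}, $N$ is compact.

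The compact manifold $N\times\Sf^1$ has universal cover $\tilde M$, so the
first part of the proof applies to it. Its Ricci flow is
$h(t)+d\theta^2$, where $h(t)$ is the Ricci flow of $N$. Hence
$(N,h(t))\times\R$ has positive isotropic curvature for small $t>0$. By
Theorem \ref{pic1}, the simply connected manifold $N$ is diffeomorphic to
$\Sf^{n-1}$.
\end{proof}

Assume the hypotheses of Theorem \ref{high} or \ref{four}. By Lemma
\ref{point}, $M$ has nonnegative isotropic curvature, and so does any
factor of $\tilde M$ of dimension at least four. If there is no persistent
frame, Proposition \ref{dich} gives alternative (i) or (ii).

\emph{In Sections 3 and 4 we therefore assume that a persistent frame
exists, and we prove (iii).} We work on $\tilde M$ with the immersion
$f\circ\pi$, keeping the symbols $\alpha,\beta,\delta$. By Lemma
\ref{point}, \eqref{pinch} is an equality everywhere, and $\beta$ is
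$J_F$-invariant for every persistent frame $F$.

\section{Proof of the main result in dimension four}

Here each $J_F$ is an orthogonal complex structure on the whole tangent
space, so $\alpha$ is $J_F$-invariant exactly when $\beta$ is. In any frame
for which this holds, \eqref{inv} gives
\[
S=2\|\alpha_{11}\|^2+2\|\alpha_{33}\|^2+4\|\alpha_{13}\|^2
+4\|\alpha_{14}\|^2,\qquad 8H^2=2\|\alpha_{11}+\alpha_{33}\|^2.
\]
The equality $S=4c+8H^2$ thus becomes
\begin{equation}\label{eq4}
\|\alpha_{13}\|^2+\|\alpha_{14}\|^2=c+\<\alpha_{11},\alpha_{33}\>.
\end{equation}

\noindent\emph{Case I: $\tilde M=N_1\times N_2$ is a product of two
surfaces.} Let $e_1,e_2\in TN_1$ and $e_3,e_4\in TN_2$ be orthonormal. By
\eqref{prod}, both frames $(e_1,e_2,e_3,\pm e_4)$ are persistent. Applying
\eqref{inv} to both shows that $\alpha(TN_1,TN_2)=0$ and that
$\alpha=\<\cdot,\cdot\>\delta_i$ on $TN_i$, for smooth normal fields
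$\delta_1,\delta_2$. By \eqref{eq4} and \eqref{gauss},
\[
\<\delta_1,\delta_2\>=-c,\qquad K_{N_i}\geq c+\|\delta_i\|^2.
\]
By Theorem \ref{split}, each $N_i$ is a Euclidean plane or a sphere. If
$N_i$ is a plane, then $c=0$ and $\delta_i=0$.

If exactly one factor is a plane, we obtain (c), since
$\delta_1+\delta_2=2\mathcal H$. If both are, then $M$ is flat and $f$ is
totally geodesic. In that case $0=\chi(M)=2-2b_1+b_2$ gives $b_1\geq1$, and
$b_1\leq4$ because harmonic one-forms are parallel. This is (d).

If both factors are spheres, we obtain (b) once the $\delta_i$ descend to
$M$. We see this as in \cite{V1}. A deck transformation preserves or
interchanges the two de Rham factors. One that interchanges them has trace
zero on $H^2(\tilde M;\R)$ and preserves the orientation. Its Lefschetz
number is then $2$, so it has a fixed point, which is impossible. Hence the
factors are preserved and the $\delta_i$ descend.

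\medskip
\noindent\emph{Case II: $\tilde M$ is not a product of two surfaces.} In
particular, $\tilde M$ is not flat. Orient it so that some persistent frame
is positive. For a positive frame $F$, identify $J_F$ with the self-dual
bivector $e_1\wedge e_2+e_3\wedge e_4$. Its orthogonal complement in
$\Lambda^2_+$ is spanned by the bivectors $\varphi,\psi$ of \eqref{I}. The
$J_F$ coming from positive persistent frames span a nonzero parallel
subbundle $L\subset\Lambda^2_+$.

Suppose that $L$ has rank at least two. At each point the shape operators
then commute with two independent complex structures in $\Lambda^2_+$.
These generate a quaternion algebra, which acts irreducibly on the tangent
space, so $\alpha$ is umbilical. Now $4H^2=S=4c+8H^2$ forces $c=0$ and
$\alpha=0$, whence $\mathcal R\geq0$. By \eqref{I}, $\mathcal R$
annihilates $J_F^\perp\cap\Lambda^2_+$ for every positive persistent $F$,
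and so it annihilates $\Lambda^2_+$. The scalar curvature is four times the
trace of the $\Lambda^2_+$ block of $\mathcal R$, so it vanishes. Together
with $\mathcal R\geq0$ this makes $\tilde M$ flat, a contradiction.

Thus $L$ is a parallel line bundle over a simply connected manifold. It is
spanned by a parallel complex structure $J$, and $\alpha$ is $J$-invariant.
So $\tilde M$ is K\"ahler and $f\circ\pi$ is $(2,0)$-geodesic.

Next, $\mathcal R\geq0$. Indeed, a K\"ahler curvature operator vanishes on
the orthogonal complement of the real $(1,1)$-bivectors. Each such bivector
is $\omega=s\,e_1\wedge e_2+t\,e_3\wedge e_4$ for some frame with
$J_F=J$. By \eqref{gauss}, \eqref{inv} and \eqref{eq4},
\begin{align*}
\<\mathcal R\omega,\omega\>
&\geq c(s^2+t^2)+s^2\|\alpha_{11}\|^2+t^2\|\alpha_{33}\|^2
+2st\bigl(\|\alpha_{13}\|^2+\|\alpha_{14}\|^2\bigr)\\
&=c(s+t)^2+\|s\alpha_{11}+t\alpha_{33}\|^2\geq0.
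\end{align*}

The de Rham factors of a K\"ahler manifold have even dimension, so
$\tilde M$ is irreducible. By Theorem \ref{split} it is compact, and being
K\"ahler it is not a sphere. The only compact, simply connected,
irreducible symmetric four-manifolds are $\Sf^4$ and $\CP^2$. Hence Theorem
\ref{split} shows that $\tilde M$ is biholomorphic to $\CP^2$ for some
parallel complex structure, which is $\pm J$ because $b_2(\tilde M)=1$.
Finally,
\[
3=\chi(\tilde M)=|\pi_1(M)|\,\chi(M),\qquad \chi(M)=2+b_2(M)\geq2,
\]
so $M=\tilde M$. This is (a), and Theorem \ref{four} is proved. \qed

\section{Proof of the main result in dimension
\texorpdfstring{$n\geq5$}{n>=5}}

For $x\in\tilde M$, define
\[
W_x=\bigcap\,\{V_F:F\text{ is a persistent frame at }x\}.
\]
Parallel transport from $x$ to $y$ maps the persistent frames at $x$
bijectively onto those at $y$. So $W$ is a parallel subbundle of
$T\tilde M$, of rank $k\leq4<n$. Its complement $W_x^\perp\neq0$ is the sum
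of the spaces $V_F^\perp$, and \eqref{inv} gives $\beta(W^\perp,\cdot)=0$.
In other words,
\begin{equation}\label{umb}
\alpha(Y,Z)=\<Y,Z\>\delta\qquad
\text{for all }Y\in W^\perp,\ Z\in T\tilde M.
\end{equation}
Recall also that equality in \eqref{pinch} reads
\begin{equation}\label{equal}
S=4c+(n-2)\|\delta\|^2.
\end{equation}

\noindent\emph{Case I: $k\leq1$.} Let $X\in W_x$ and let $F$ be a
persistent frame at $x$. Since $J_FX\perp X$ and $k\leq1$, we have
$J_FX\in W_x^\perp$. Hence $\beta(X,X)=\beta(J_FX,J_FX)=0$, and so
$\beta=0$. By \eqref{beta}, $\delta=0$. Thus $\alpha=0$, and \eqref{equal}
gives $c=0$.

\medskip
\noindent\emph{Case II: $k\geq2$.} Let $X_1,\dots,X_k$ be an orthonormal
basis of $W_x$, and let $Y\in W_x^\perp$ be a unit vector. Because $W$ is
parallel, the sectional curvatures $K(X_i,Y)$ vanish. By \eqref{umb},
\[
\sum_i\alpha(X_i,X_i)=\tr\alpha-(n-k)\delta=(k-2)\delta.
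\]
The Gauss equation therefore gives
\[
0=\sum_iK(X_i,Y)\geq kc+\sum_i\<\alpha(X_i,X_i),\delta\>
=kc+(k-2)\|\delta\|^2.
\]
It follows that $c=0$ and $(k-2)\delta=0$. Then \eqref{umb} and
\eqref{equal} yield
\[
\|\alpha|_{W\times W}\|^2=S-(n-k)\|\delta\|^2=(k-2)\|\delta\|^2=0.
\]
If $k>2$, then $\delta=0$ as well, and $\alpha=0$.

\medskip
In both cases we have shown that $c=0$, and that either $\alpha$ vanishes
identically, or $k=2$ and
\begin{equation}\label{form}
\alpha(X,Y)=\<X',Y'\>\delta,
\end{equation}
where the prime denotes orthogonal projection onto $W^\perp$.

If $\alpha$ vanishes identically, then
$\mathcal R=\bar{\mathcal R}\geq0$, and the de Rham theorem and Theorem
\ref{split} give (a).

Otherwise, the de Rham theorem gives $\tilde M=P^2\times N^{n-2}$ with
$TP=W$ and $TN=W^\perp$. By \eqref{gauss} and \eqref{form},
\[
\mathcal R=\bar{\mathcal R}+\|\delta\|^2\,\Pi\geq0,
\]
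where $\Pi$ is the orthogonal projection onto $\Lambda^2TN$. As
$\delta\neq0$ somewhere, $N$ has positive curvature operator at some point,
so it is irreducible. By Theorem \ref{split}, $N$ is compact, and $P$ is
compact unless it is flat. At points where $\alpha\neq0$, formula
\eqref{form} says that $E_\delta=\pi_*(TN)$ and $\mathcal D_f=\pi_*(TP)$.
This is (b).

Since $\mathcal R\geq0$ in both (a) and (b), Theorem \ref{split} also gives
the description of the compact factors. A compact simply connected surface
is a sphere, so Theorem \ref{high} is proved. \qed

\section{Submanifolds with finite fundamental group}

A \emph{nontrivial incompressible space form} in $M^n$ is an embedded
hypersurface, diffeomorphic to a spherical space form $\Sf^{n-1}/\Gamma$
with $\Gamma\neq1$, whose fundamental group injects into $\pi_1(M)$. The
following theorem is due to Hamilton \cite{Ham4} and Chen--Zhu \cite{CZ}
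for $n=4$, and to Brendle \cite{BrP} for $n\geq12$. The statement in all
dimensions is \cite[Theorem 1.1]{BT}, which also describes the intervening
work.

\begin{theorem}\label{class}
A compact manifold $M^n$, $n\geq4$, with positive isotropic curvature and
no nontrivial incompressible space form is diffeomorphic to a finite
connected sum of quotients of $\Sf^n$ and $\Sf^{n-1}\times\R$ by standard
isometries.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{finite}]
If a connected sum as in Theorem \ref{class} has finite fundamental group,
then no summand is covered by the cylinder, and all summands but at most
one are standard spheres. It is therefore a spherical space form. This
applies to the compact, simply connected manifold $\tilde M$, which is thus
diffeomorphic to $\Sf^n$. If $n=4$, then $M$ is oriented and
$2=|\pi_1(M)|(2+b_2(M))$, so $M=\tilde M$.

Let $n\geq5$. We are done unless $M$ contains a nontrivial incompressible
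space form $\Sigma\cong\Sf^{n-1}/\Gamma$. In that case $\pi^{-1}(\Sigma)$
is a finite disjoint union of embedded $(n-1)$-spheres in $\Sf^n$, each
with stabilizer isomorphic to $\Gamma$ in the deck group. By Alexander
duality, each of these spheres bounds two compact acyclic domains. By the
Lefschetz theorem, no nontrivial deck transformation preserves such a
domain.

Choose a domain $B$ that is minimal under inclusion. Its interior contains
none of the spheres. Every nontrivial element of the stabilizer of
$\partial B$ interchanges $B$ with the opposite domain. Hence
$|\Gamma|=2$, $\Sigma$ is a one-sided $\RP^{n-1}$, and the interior of the
opposite domain contains none of the spheres either. So
$\pi^{-1}(\Sigma)=\partial B$, and $\pi_1(M)\cong\Gamma$ has order two.
\end{proof}

\section{A strictly pinched submanifold that does not split}

\begin{example}\label{tube}
For $n\geq4$, define $f\colon\Sf^1\times\Sf^{n-1}\to\R^{n+1}$ by
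\[
f(\theta,u)=\bigl((4+u_1)\cos\theta,\,(4+u_1)\sin\theta,\,
u_2,\dots,u_n\bigr).
\]
This is the tube of radius $1$ about a circle of radius $4$. A unit normal
is $\nu=(u_1\cos\theta,u_1\sin\theta,u_2,\dots,u_n)$. Comparing $d\nu$ with
$df$ shows that the principal curvatures with respect to $-\nu$ are $1$,
with multiplicity $n-1$, and
\[
\lambda=\frac{u_1}{4+u_1}\in\Bigl[-\frac13,\frac15\Bigr].
\]
Therefore
\begin{align*}
n^2H^2-(n-2)S&=(n-1+\lambda)^2-(n-2)(n-1+\lambda^2)\\
&=(n-1)(1+2\lambda)-(n-3)\lambda^2\geq\frac{n-1}3-\frac{n-3}9>0.
\end{align*}
So \eqref{pinch} holds strictly everywhere with $c=0$, which excludes
alternative (iii). Where $u_1>0$, all principal curvatures are positive,
and hence so are all sectional curvatures. The universal cover is thus not
a Riemannian product, which excludes (ii). The fundamental group is
infinite cyclic, so the manifold is not diffeomorphic to a spherical space
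form.

This compact oriented hypersurface contradicts Theorems 1 and 2 and
Corollaries 4 and 5 of \cite{V1}. It belongs to alternative (i) of Theorems
\ref{high} and \ref{four} above.
\end{example}

\end{document}
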